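# The Quantum Simplex Conjecture and Its Equality Cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A laser sends one of $M$ equiprobable messages over a lossy optical channel, and the receiver may perform any quantum measurement. Which constellation of given mean photon number has the least error probability? This is the quantum form of Shannon's simplex problem. We prove that the regular simplex is optimal for every $M$ and every photon number. The result holds under an average-energy constraint, where the classical statement is false. We also determine all optimal constellations. They are the centered regular simplices of full energy whose triangular faces have symplectic area in $2\pi\mathbb Z$. For $M\ge3$ the optimum is therefore unique, up to a change of modes, exactly when the received photon number is below $2\pi(M-1)\sqrt{M-2}/M^{3/2}$. The simplex is also optimal for list decoding, decoding with erasures and accessible information. At transmissivity $\eta<1/2$, nonclassical light improves its photon efficiency by a factor of at most $-\ln(1-2\eta)/(2\eta)$. Any positive amount of thermal noise makes the average-energy statement false for large $M$.

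## I. Introduction

The simplex problem asks how to place $M$ signals when energy is limited and bandwidth is free. For the classical Gaussian channel it goes back to Shannon [1]. The Weak Simplex Conjecture says that the regular simplex is best among signals of equal energy. Mulgund proved it in 2026 [2], and Jin, Li, Tan and Wang extended it to radially decreasing noise densities [3]. The Strong Simplex Conjecture constrains only the average energy. Steiner disproved it [4].

The same question arises at optical frequencies. The signals are coherent states, and errors occur because distinct coherent states are never orthogonal. Yuen, Kennedy and Lax found the optimum quantum receiver for the coherent-state simplex in 1975 [5]; see also Helstrom [6]. The quantum weak and strong simplex conjectures assert that no other constellation does better, under equal and average energy respectively. To our knowledge the weak form goes back to [5], and neither form has been proved for $M\ge3$.

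The classical theorem does not answer this question, because a general quantum receiver does not observe a signal in Gaussian noise. There is also a geometric difference. Optical amplitudes are complex, and two constellations with the same Euclidean distances can have different error probabilities.

The closest earlier work bounds discrimination in terms of overlaps. Bagan, Bergou, Cottrell and Hillery bounded the success probability for pure states by a function of their mean overlap [7]. Zhang, Feng, Sun and Ying did so for unambiguous discrimination [8]. Pauwels, Pironio and Tavakoli gave tight bounds under overlap and vacuum-component constraints [9]. Nair, Yen, Guha, Shapiro and Pirandola optimized the probe state when the modulation is fixed to be phase-shift keying [10].

This paper proves the quantum strong simplex conjecture for the pure-loss channel, and with it the weak one. The inequality in Theorem 1 has a short proof, which joins the overlap bound of [7] to a Plotkin-type average of distances. Its equality cases have no classical counterpart. A regular simplex is optimal only if each of its triangles satisfies a quantization condition. Theorem 2 finds the exact photon number at which a second optimal constellation appears.

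Three further results fix the scope of this optimality. Theorem 3 shows that the simplex can reproduce the output of any receiver for any competing constellation, up to a random relabeling of messages. Theorem 4 compares it with arbitrary quantum transmitters, including squeezed, number and mode-entangled states. At 20 dB of loss these save at most a factor $1.011$ in photon number. Theorem 5 treats thermal noise. There we disprove the strong form and prove the weak form only up to an explicit energy factor.

Section II describes the model, and Section III gives the results. Section IV lists what is quoted from the literature. Section V proves the lemmas, and Section VI assembles them. Section VII records what remains open. The appendix contains the estimate for nonclassical light.

## II. Channel Model and Two Translations

### A. The coding problem

Fix $M\ge2$ and $E>0$. A *constellation* is a list $\alpha_1,\dots,\alpha_M\in\mathbb C^d$, where the number $d$ of modes is arbitrary. Messages are equiprobable, and message $i$ reaches the receiver as the coherent state $|\alpha_i\rangle$. The constellation has *budget $E$* if

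$$\frac1M\sum_{i=1}^M\|\alpha_i\|^2\le E. \tag{1}$$

A pure-loss channel of transmissivity $\eta$ maps $|\beta\rangle$ to $|\sqrt\eta\,\beta\rangle$. Thus $E$ counts received photons, and the transmitter spends $E/\eta$.

A *receiver* is a finite family of positive operators $\Pi_y$ with sum $I$. On states $\rho_1,\dots,\rho_M$ it produces the transition matrix $W(y|i)=\operatorname{tr}\rho_i\Pi_y$. We write $P_c$ for the supremum of $M^{-1}\sum_iW(i|i)$ over receivers with outputs $1,\dots,M$. For pure states it is attained, since one may restrict to their finite-dimensional span.

### B. From constellations to symplectic areas

Inner products are conjugate-linear in the first argument. Let $G_{jk}=\langle\alpha_j,\alpha_k\rangle$ and $\Omega=\operatorname{Im}G$. Coherent states satisfy

$$\langle\alpha_j|\alpha_k\rangle=\exp\Bigl(-\tfrac12\|\alpha_j-\alpha_k\|^2+\mathrm i\,\Omega_{jk}\Bigr). \tag{2}$$

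The *symplectic area* of a triangle of signals is

$$f_{ijk}=\Omega_{ij}+\Omega_{jk}+\Omega_{ki}=\operatorname{Im}\langle\alpha_j-\alpha_i,\alpha_k-\alpha_i\rangle .$$

Modulo $2\pi$ it is the phase of the Bargmann invariant $\langle\alpha_i|\alpha_j\rangle\langle\alpha_j|\alpha_k\rangle\langle\alpha_k|\alpha_i\rangle$.

Let $\mathbf 1$ be the all-ones vector, and put

$$Q=I-\frac1M\mathbf 1\mathbf 1^{\mathsf T},\qquad \ell=\frac{ME}{M-1},\qquad c=e^{-\ell}.$$

We distinguish three kinds of simplex of energy $E$.

- A *regular simplex* has $\operatorname{Re}G=\ell Q$. Equivalently, $\sum_i\alpha_i=0$ and all squared distances equal $2\ell$. Each signal then has energy $E$.
- A *quantized simplex* is a regular simplex with $f_{ijk}\in2\pi\mathbb Z$ for all $i,j,k$.
- The *real simplex* has $G=\ell Q$. Up to a unitary change of modes it is $\alpha_i=\sqrt\ell\,Qe_i$. It spans $M-1$ modes, and its states have pairwise inner product $c$.

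### C. From receivers to overlaps

For a transition matrix $W$, define the Bhattacharyya coefficients and their mean by

$$B_{ij}=\sum_y\sqrt{W(y|i)W(y|j)},\qquad b(W)=\frac1{M(M-1)}\sum_{i\ne j}B_{ij}.$$

The proofs show that the budget forces $b(W)\ge c$. They also show that for symmetric transition matrices this is the only restriction.

## III. Main Results

**Theorem 1 (Quantum strong simplex theorem).** *Every constellation with budget $E$ satisfies*

$$P_c\le P_M(E):=\frac1{M^2}\Bigl(\sqrt{1+(M-1)c}+(M-1)\sqrt{1-c}\Bigr)^2 . \tag{3}$$

*Equality holds if and only if the constellation is a quantized simplex of energy $E$.*

**Theorem 2 (Uniqueness threshold).** *For $M=2$ the real simplex is the only optimal constellation. For $M\ge3$ it is the only one if and only if*

$$E<E_M:=\frac{2\pi(M-1)\sqrt{M-2}}{M^{3/2}} .$$

*The energies at which some optimal constellation spans fewer than $M-1$ modes form a locally finite set. For $M\ge3$ its least element is $E_M$.*

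For $1\le L<M$, an *$L$-list receiver* outputs either a set of $L$ messages or an erasure. Let $P$ be the average probability that it outputs a list containing the message. Let $\varepsilon$ be the average probability that it outputs a list missing the message.

**Theorem 3 (Optimality for all receivers).**

*(a) Let $W$ come from any receiver and any constellation with budget $E$. The real simplex of energy $E$ has a receiver with transition matrix*

$$\overline W(\pi,y\,|\,i)=\frac1{M!}\,W(y\,|\,\pi(i)), \tag{4}$$

*where $\pi$ ranges over the permutations of the messages. Hence the real simplex maximizes the accessible information and every average payoff invariant under relabeling.*

*(b) Let $P,\varepsilon\ge0$ and $P+\varepsilon\le1$. An $L$-list receiver attains $(P,\varepsilon)$ on some constellation with budget $E$ if and only if*

$$\Bigl(\sqrt{(M-L)P}-\sqrt{L\varepsilon}\Bigr)^2\le(M-1)(1-c). \tag{5}$$

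*The real simplex attains all these pairs. In particular, the best probability of unambiguous discrimination is $1-c$.*

**Theorem 4 (Nonclassical transmitters).** *Let $0<\eta<1/2$ and $\kappa=-\frac12\ln(1-2\eta)$. Send arbitrary $d$-mode states $\sigma_1,\dots,\sigma_M$, of average mean photon number at most $\bar n>0$, through the pure-loss channel of transmissivity $\eta$. Then (3), (5) and the simulation (4) hold for the received states with $E=\kappa\bar n$. Thus a coherent-state simplex does at least as well when its transmitted photon number is larger by the factor*

$$\kappa/\eta=1+\eta+O(\eta^2).$$

With $N>0$ thermal photons per mode, the received state is the average of $|\alpha_i+z\rangle\langle\alpha_i+z|$ over $z\in\mathbb C^d$. The $2d$ real coordinates of $z$ are independent centered Gaussians of variance $N/2$.

**Theorem 5 (Thermal noise).** *Fix $N>0$.*

*(a) If every signal has energy $E$, then $P_c$ is at most the success probability of the real simplex of energy $\bigl(1+\frac1{2N}\bigr)E$ under homodyne detection.*

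*(b) Suppose $M/\ln M>\pi(2+1/N)$. For all sufficiently small $E>0$, some constellation with budget $E$ is strictly better than every constellation whose signals all have energy $E$. In particular it is better than every regular simplex of energy $E$.*

The last statement is an exact optical counterpart of the classical minimum-energy problem studied in [11].

**Corollary 6 (Minimum photon number).** *For $0<\varepsilon<1-1/M$, the least mean received photon number that carries one of $M$ messages with error probability at most $\varepsilon$, using coherent states on the pure-loss channel, is*

$$E^*(M,\varepsilon)=\frac{M-1}{M}\,\ln\frac{M-1}{(M-2)\varepsilon+2\sqrt{(M-1)\varepsilon(1-\varepsilon)}} .$$

### A. A worked example

Ternary phase-shift keying uses one mode, with $\alpha_j=\sqrt E\,e^{2\pi\mathrm ij/3}$. It is a regular simplex, so it is optimal on the classical channel among equal-energy signal sets. Its symplectic area is $3\sqrt3E/2$. By Theorem 1 it is optimal on the quantum channel exactly when

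$$E=\frac{4\pi k}{3\sqrt3}\approx2.418\,k,\qquad k=1,2,\dots$$

At every other photon number, the same triangle drawn in the real quadratures of two modes is strictly better.

The equality can be checked directly. The Gram matrix of the three states is circulant, with eigenvalues

$$\mu_j=1+2c\cos\bigl(\sqrt3E/2+2\pi j/3\bigr).$$

For such symmetric states $P_c=\frac19\bigl(\sum_j\sqrt{\mu_j}\bigr)^2$ [12]. At the listed energies the eigenvalues are $1+2c,\,1-c,\,1-c$, and this expression equals $P_3(E)$. The example is not used in the proofs.

## IV. Quoted Inputs

Besides (2), we use the following standard facts of quantum optics [6], [13].

**Proposition 7.**

*(a) A bounded operator is determined by its expectations in coherent states.*

*(b) Let $\hat n_V$ count the photons in a subspace $V$ of modes, and let $z_V$ be the projection of $z$ onto $V$. In the state $|z\rangle$, the count $\hat n_V$ is Poisson with mean $\|z_V\|^2$.*

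*(c) Homodyne detection of the real quadratures of $|\alpha\rangle$ returns $\operatorname{Re}\alpha$ plus independent centered Gaussian noise of variance $1/4$ in each coordinate.*

The classical weak simplex theorem is needed only for Theorem 5.

**Proposition 8 (Mulgund [2]).** *Let $x_1,\dots,x_M$ be equiprobable unit vectors in a real Euclidean space, observed as $\lambda x_i+Z$ with $Z$ standard Gaussian and $\lambda>0$. The optimal success probability is*

$$\frac{e^{-\lambda^2/2}}M\,\mathbb E\exp\Bigl(\lambda\max_i\langle x_i,Z\rangle\Bigr).$$

*It is at most the value $S_M(\lambda)$ attained by the centered regular simplex.*

## V. Overlap Inequalities and a Lattice Gap

### A. Three overlap inequalities

The first lemma is a weak form of the Fuchs–Caves inequality [14]. We include the proof because its equality case produces the quantization condition.

**Lemma 9.** *Every receiver satisfies $B_{ij}\ge\sqrt{\operatorname{tr}\rho_i\rho_j}$. Suppose further that the states are unit vectors $\psi_i$, that equality holds for all pairs, and that some output $y$ has $W(y|i)>0$ for every $i$. Then there are real $\theta_i$ with*

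$$\langle\psi_i,\psi_j\rangle=B_{ij}\,e^{\mathrm i(\theta_j-\theta_i)} .$$

*Proof.* In the Hilbert–Schmidt norm,

$$\sqrt{\operatorname{tr}\rho_i\rho_j}=\|\rho_i^{1/2}\rho_j^{1/2}\|_2\le\sum_y\|\rho_i^{1/2}\Pi_y\rho_j^{1/2}\|_2\le\sum_y\|\Pi_y^{1/2}\rho_i^{1/2}\|_2\,\|\Pi_y^{1/2}\rho_j^{1/2}\|_2=B_{ij}.$$

For pure states put $v_{iy}=\Pi_y^{1/2}\psi_i$. The chain becomes

$$\Bigl|\sum_y\langle v_{iy},v_{jy}\rangle\Bigr|\le\sum_y|\langle v_{iy},v_{jy}\rangle|\le\sum_y\|v_{iy}\|\,\|v_{jy}\| .$$

Fix the output $y$ of the hypothesis. Equality in the second step makes the nonzero vectors $v_{1y},\dots,v_{My}$ parallel. So $v_{iy}=\|v_{iy}\|e^{\mathrm i\theta_i}v$ for one unit vector $v$. Equality in the first step gives every nonzero summand the phase of the sum $\langle\psi_i,\psi_j\rangle$. The summand at $y$ has phase $\theta_j-\theta_i$. ∎

The second lemma brings in the energy.

**Lemma 10.** *A constellation with budget $E$ satisfies*

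$$\frac1{M(M-1)}\sum_{i\ne j}|\langle\alpha_i|\alpha_j\rangle|\ge c,$$

*with equality if and only if it is a regular simplex of energy $E$.*

*Proof.* By (1),

$$\frac12\sum_{i\ne j}\|\alpha_i-\alpha_j\|^2=M\sum_i\|\alpha_i\|^2-\Bigl\|\sum_i\alpha_i\Bigr\|^2\le M^2E=M(M-1)\ell .$$

Now use (2) and Jensen's inequality for the strictly convex, strictly decreasing function $e^{-x}$. Equality holds exactly when all squared distances are $2\ell$. The display then forces $\sum_i\alpha_i=0$. ∎

The third lemma concerns transition matrices only. For $L=1$, combining it with Lemma 9 recovers the bound of [7] when there are no erasures, and that of [8] when there are no errors.

**Lemma 11.** *Every transition matrix whose outputs are the $L$-element lists and an erasure satisfies*

$$(M-1)\bigl(1-b(W)\bigr)\ge\Bigl(\sqrt{(M-L)P}-\sqrt{L\varepsilon}\Bigr)^2 .$$

*If equality holds and $P,\varepsilon>0$, then some output has positive probability under every message. Equality holds for the symmetric matrix*

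$$W(S|i)=\begin{cases}P\big/\binom{M-1}{L-1},&i\in S,\\[2pt] \varepsilon\big/\binom{M-1}{L},&i\notin S,\end{cases}\qquad W(\text{erasure}\,|\,i)=1-P-\varepsilon. \tag{6}$$

*Proof.* Put $a_{iy}=\sqrt{W(y|i)}$. Since $B_{ii}=1$,

$$M(M-1)\bigl(1-b(W)\bigr)=\sum_y\Bigl[M\sum_ia_{iy}^2-\Bigl(\sum_ia_{iy}\Bigr)^2\Bigr].$$

The erasure term is nonnegative. For a list $S$, set $u_S=\sum_{i\in S}a_{iS}^2$ and $v_S=\sum_{i\notin S}a_{iS}^2$. Cauchy–Schwarz on $S$ and on its complement gives

$$\sum_ia_{iS}\le\sqrt{Lu_S}+\sqrt{(M-L)v_S}. \tag{7}$$

The term of $S$ is therefore at least

$$(M-L)u_S+Lv_S-2\sqrt{L(M-L)u_Sv_S}.$$

We have $\sum_Su_S=MP$ and $\sum_Sv_S=M\varepsilon$, so

$$\sum_S\sqrt{u_Sv_S}\le M\sqrt{P\varepsilon}. \tag{8}$$

Summing over $S$ proves the inequality.

Suppose equality holds with $P,\varepsilon>0$. Equality in (8) gives a list with $u_S,v_S>0$. Equality in (7) makes $a_{iS}$ constant on $S$ and constant off $S$. Both constants are positive. Finally, the matrix (6) makes the erasure term zero and gives equality in (7) and (8). ∎

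### B. Realizing a transition matrix

The converse to these bounds is an instance of the Gram-matrix criterion for transforming pure states [15].

**Lemma 12.** *Let $W$ be a transition matrix with $B_{ij}=b\ge c$ for all $i\ne j$. Then some receiver for the real simplex of energy $E$ has transition matrix $W$.*

*Proof.* The unit vectors $\varphi_i=\sum_y\sqrt{W(y|i)}\,|y\rangle$ have pairwise inner product $b$. Since $0<c/b\le1$, there are unit vectors $\chi_1,\dots,\chi_M$ with pairwise inner product $c/b$. The vectors $\varphi_i\otimes\chi_i$ have the same Gram matrix as the simplex states. Hence $V|\alpha_i\rangle=\varphi_i\otimes\chi_i$ defines an isometry on the span of those states.

Put $\Pi_y=V^\dagger(|y\rangle\langle y|\otimes I)V$, and add the projection onto the orthogonal complement of the span to one of these operators. The result is a receiver with $\langle\alpha_i|\Pi_y|\alpha_i\rangle=W(y|i)$. ∎

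### C. The smallest nonzero quantized form

For a real skew-symmetric $M\times M$ matrix $\Theta$, write

$$t_{ijk}=\Theta_{ij}+\Theta_{jk}+\Theta_{ki}=(e_j-e_i)^{\mathsf T}\Theta(e_k-e_i).$$

Let $\Lambda$ be the set of such matrices with $\Theta\mathbf 1=0$ and all $t_{ijk}\in\mathbb Z$. Matrix norms below are operator norms.

**Lemma 13.** *Bounded subsets of $\Lambda$ are finite. If $M=2$ then $\Lambda=\{0\}$. If $M\ge3$ then*

$$\min_{\Theta\in\Lambda\setminus\{0\}}\|\Theta\|=\sqrt{1-2/M}.$$

*Proof.* The identity $M\Theta_{ij}=\sum_kt_{ijk}$ shows that $M\Theta$ has integer entries. This proves the first claim. For $M=2$, skew symmetry and $\Theta\mathbf 1=0$ force $\Theta=0$.

Let $M\ge3$ and $\Theta\ne0$. By the same identity, some $t_{ijk}$ is nonzero, and its three indices are distinct. If $M\ge4$, take a fourth index $l$. Since

$$t_{ijk}=t_{ijl}+t_{jkl}+t_{kil},$$

a cyclic relabeling of $i,j,k$ makes $t_{ijl}\ne0$ as well.

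Consider the integer vector $x$ with $x_r=t_{ijr}$, and let $s$ be its number of nonzero entries. We have $x_i=x_j=0$. Hence $2\le s\le M-2$ when $M\ge4$, and $s=1$ when $M=3$. In both cases $s(M-s)\ge2(M-2)$.

Also $x=\Theta_{ij}\mathbf 1+\Theta(e_i-e_j)$, so $Qx=\Theta(e_i-e_j)$. It follows that

$$2\|\Theta\|^2\ge\|Qx\|^2=\frac1M\sum_{r<r'}(x_r-x_{r'})^2\ge\frac{s(M-s)}M\ge\frac{2(M-2)}M .$$

For equality take $p=Qe_1$, $q=Qe_2$ and $\Theta=pq^{\mathsf T}-qp^{\mathsf T}$. Both $p$ and $q$ are orthogonal to $\mathbf 1$ and have integer inner products with every $e_j-e_i$. Thus $\Theta\in\Lambda$, and

$$\|\Theta\|^2=\|p\|^2\|q\|^2-\langle p,q\rangle^2=1-2/M. \qquad∎$$

## VI. Proofs of the Main Results

Theorem 3 comes first, because it contains the inequality of Theorem 1.

### A. Theorem 3

Lemmas 9 and 10 give $b(W)\ge c$ for every receiver and every constellation with budget $E$.

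*(a)* For $i\ne j$, the Bhattacharyya coefficient of the matrix (4) is

$$\frac1{M!}\sum_\pi B_{\pi(i)\pi(j)}=b(W).$$

Lemma 12 therefore realizes $\overline W$ on the real simplex.

The permutation $\pi$ is independent of the message. Given $\pi$, the channel is $W$ with relabeled inputs. So $\overline W$ and $W$ have the same mutual information under the uniform prior.

Suppose next that permutations act on the outputs, and that a payoff $u$ satisfies $u(\pi(i),\pi y)=u(i,y)$. Reporting $\pi^{-1}y$ on the outcome $(\pi,y)$ gives the simplex the average payoff of $W$.

*(b)* Necessity of (5) follows from $b(W)\ge c$ and Lemma 11. Conversely, assume (5). The matrix (6) has equal Bhattacharyya coefficients by symmetry. By the equality statement of Lemma 11, their common value is at least $c$. Lemma 12 realizes this matrix. Unambiguous discrimination is the case $L=1$, $\varepsilon=0$. ∎

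### B. Theorem 1 and Corollary 6

Put $X(P)=\sqrt{(M-1)P}-\sqrt{1-P}$. This function increases strictly on $[0,1]$, with $X(1/M)=0$ and $X(1)=\sqrt{M-1}$. By Theorem 3(b) with $L=1$ and $\varepsilon=1-P$, the largest attainable success probability is the unique $P\in(1/M,1)$ with

$$X(P)^2=(M-1)(1-c). \tag{9}$$

The real simplex attains it.

To solve (9), put $Y=\sqrt P+\sqrt{(M-1)(1-P)}$. Then $X^2+Y^2=M$, so $Y^2=1+(M-1)c$. The identity $M\sqrt P=\sqrt{M-1}\,X+Y$ gives $P=P_M(E)$. This proves (3). Setting $P=1-\varepsilon$ in (9) and solving for $c=e^{-ME/(M-1)}$ proves Corollary 6.

Suppose a constellation attains (3), and take an optimal receiver. By (9) and Lemmas 11, 9 and 10,

$$c\ge b(W)\ge\frac1{M(M-1)}\sum_{i\ne j}|\langle\alpha_i|\alpha_j\rangle|\ge c .$$

All three inequalities are equalities. The last makes the constellation a regular simplex of energy $E$. The middle one gives $B_{ij}=|\langle\alpha_i|\alpha_j\rangle|$ for every pair. The first, together with $0<P<1$, gives an output of positive probability under every message.

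The equality case of Lemma 9 now applies. Comparing it with (2), we get

$$\Omega_{ij}\equiv\theta_j-\theta_i\pmod{2\pi}. \tag{10}$$

Adding (10) around a triangle gives $f_{ijk}\in2\pi\mathbb Z$. So the simplex is quantized.

Conversely, take a quantized simplex and set $\theta_j=\Omega_{1j}$. The condition $f_{1ij}\in2\pi\mathbb Z$ is then (10). By (2), the vectors $e^{-\mathrm i\theta_j}|\alpha_j\rangle$ have pairwise inner product $c$. They are an isometric image of the states of the real simplex. Neither an isometry nor a phase on each state changes $P_c$, so equality holds. ∎

### C. Theorem 2

A regular simplex has $\sum_i\alpha_i=0$ and hence $\Omega\mathbf 1=0$. By Theorem 1, the Gram matrices of optimal constellations are exactly the positive semidefinite matrices of the form

$$G=\ell Q+2\pi\mathrm i\,\Theta,\qquad\Theta\in\Lambda .$$

The matrix $\mathrm i\Theta$ is Hermitian, annihilates $\mathbf 1$, and has spectrum symmetric about zero. The least eigenvalue of $G$ on $\mathbf 1^\perp$ is therefore $\ell-2\pi\|\Theta\|$.

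Thus $\Theta$ gives an optimal constellation if and only if $2\pi\|\Theta\|\le\ell$. That constellation spans fewer than $M-1$ modes if and only if $2\pi\|\Theta\|=\ell$. For $M\ge3$, Lemma 13 shows that a nonzero $\Theta$ first becomes admissible at

$$\frac{ME}{M-1}=2\pi\sqrt{1-2/M},$$

which is $E=E_M$. The same lemma gives the case $M=2$ and the local finiteness of the exceptional energies. ∎

### D. Theorem 4

The following estimate replaces Lemma 10.

**Lemma 14.** *Under the hypotheses of Theorem 4, the received states $\rho_i$ satisfy*

$$\frac1{M(M-1)}\sum_{i\ne j}\sqrt{\operatorname{tr}\rho_i\rho_j}\ge\exp\Bigl(-\frac{M\kappa\bar n}{M-1}\Bigr).$$

The proof is in the appendix.

The inequality of Lemma 9 holds for mixed states. So every receiver has $b(W)\ge c$, with $c$ computed from $E=\kappa\bar n$. This is the only property of the competing signals used to derive (3), (4) and (5). A simplex of received energy $\kappa\bar n$ requires $\kappa\bar n/\eta$ transmitted photons. ∎

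### E. Theorem 5

*(a)* Someone who observes the classical vector $\alpha_i+z$ can prepare $|\alpha_i+z\rangle$ and apply any receiver to it. So $P_c$ is at most the optimal success probability on a real Gaussian channel of noise variance $N/2$. For signals of energy $E$, Proposition 8 gives

$$P_c\le S_M\bigl(\sqrt{2E/N}\bigr). \tag{11}$$

By Proposition 7(c), homodyne detection of the real simplex sees noise of variance $(2N+1)/4$. At energy $E'$ it succeeds with probability $S_M\bigl(\sqrt{4E'/(2N+1)}\bigr)$. For $E'=\bigl(1+\frac1{2N}\bigr)E$ this is the right side of (11).

*(b)* Let $t=\sqrt{2\ln M}$ and $0<\lambda\le t$. For standard Gaussian variables $\xi_i$ with any dependence, Jensen's inequality gives

$$\mathbb Ee^{\lambda\max_i\xi_i}\le\Bigl(\sum_i\mathbb Ee^{t\xi_i}\Bigr)^{\lambda/t}=e^{\lambda t}.$$

Combine this with (11) and Proposition 8. As $E\downarrow0$, uniformly over constellations whose signals all have energy $E$,

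$$MP_c\le1+2\sqrt{\frac{E\ln M}N}+O(E). \tag{12}$$

Now use Steiner's signal set [4]. Put two signals at $\pm A$ in one mode, with $A=\sqrt{ME/2}$, and the other $M-2$ at zero. The hypothesis implies $M\ge3$, and the budget is $E$. Use homodyne detection with thresholds $\pm A/2$, assigning the middle interval to one of the zero signals.

Let $\Phi$ be the standard normal distribution function, and put $x=A/\sqrt{2N+1}$. This receiver gives

$$MP_c\ge2\Phi(x)+\bigl(2\Phi(x)-1\bigr)=1+2\sqrt{\frac{ME}{\pi(2N+1)}}+O(E^{3/2}). \tag{13}$$

The coefficient of $\sqrt E$ in (13) exceeds that in (12) exactly when $M/\ln M>\pi(2+1/N)$. ∎

## VII. Conclusion

For coherent states on the pure-loss channel, the real simplex is optimal for every message count and every average photon number. The other optimal constellations are indexed by the nonzero points of the lattice $\Lambda$ in an operator-norm ball whose radius grows linearly with the energy. Below $E_M$ that ball contains only the origin.

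Two questions are not settled here. With thermal noise, Theorem 5 disproves the average-energy statement but proves the equal-energy statement only up to the factor $1+1/(2N)$. For nonclassical transmitters, Theorem 4 bounds the gain when $\eta<1/2$ but does not identify the best states.

## Appendix: Proof of Lemma 14

We use the known representation of the swap operator as a photon-number parity [16]. Its behavior under loss has been used to study purity and overlaps in [17].

Take two copies of the $d$ modes, with annihilation operators $a_k$ and $a_k'$. The photon number in the difference modes is

$$\hat n_-=\frac12\sum_k(a_k-a_k')^\dagger(a_k-a_k').$$

Let $T$ be the image of the swap operator under the adjoint of the loss channel acting on both copies. It is bounded, and

$$\operatorname{tr}\rho_i\rho_j=\operatorname{tr}\bigl[(\sigma_i\otimes\sigma_j)T\bigr].$$

By (2), the expectation of $T$ in $|\beta\rangle\otimes|\beta'\rangle$ is $e^{-\eta\|\beta-\beta'\|^2}$. In that state $\hat n_-$ is Poisson with mean $\|\beta-\beta'\|^2/2$, by Proposition 7(b). So $(1-2\eta)^{\hat n_-}$ has the same expectation. Proposition 7(a) gives

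$$T=(1-2\eta)^{\hat n_-}=e^{-2\kappa\hat n_-}.$$

Let $n_i$ be the mean photon number of $\sigma_i$, and let $m_i=(\operatorname{tr}\sigma_ia_k)_k$ be its mean amplitude. Cauchy–Schwarz gives $\|m_i\|^2\le n_i$. The mean of $\hat n_-$ in $\sigma_i\otimes\sigma_j$ is

$$\nu_{ij}=\tfrac12(n_i+n_j)-\operatorname{Re}\langle m_i,m_j\rangle .$$

Jensen's inequality for the distribution of $\hat n_-$ yields $\sqrt{\operatorname{tr}\rho_i\rho_j}\ge e^{-\kappa\nu_{ij}}$. Moreover,

$$\sum_{i\ne j}\nu_{ij}=(M-1)\sum_in_i+\sum_i\|m_i\|^2-\Bigl\|\sum_im_i\Bigr\|^2\le M\sum_in_i\le M^2\bar n .$$

A second application of Jensen's inequality, over the $M(M-1)$ ordered pairs, completes the proof. ∎

## References

[1] S. O. Rice, "Communication in the presence of noise—probability of error for two encoding schemes," *Bell Syst. Tech. J.*, vol. 29, 1950.

[2] A. Mulgund, "Stochastic domination of Gaussian maxima: A resolution of the Weak Simplex Conjecture," arXiv:2607.14087, 2026.

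[3] J. Jin, J. Li, H. Tan and J. Wang, "A proof and some consequences of the spherical cap conjecture," arXiv:2612.06442, 2026.

[4] M. Steiner, "The strong simplex conjecture is false," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[5] H. P. Yuen, R. S. Kennedy and M. Lax, "Optimum testing of multiple hypotheses in quantum detection theory," *IEEE Trans. Inf. Theory*, vol. 21, 1975.

[6] C. W. Helstrom, *Quantum Detection and Estimation Theory*. Academic Press, 1976.

[7] E. Bagan, J. A. Bergou, S. S. Cottrell and M. Hillery, "Relations between coherence and path information," *Phys. Rev. Lett.*, vol. 116, 160406, 2016.

[8] S. Zhang, Y. Feng, X. Sun and M. Ying, "Upper bound for the success probability of unambiguous discrimination among quantum states," *Phys. Rev. A*, vol. 64, 062103, 2001.

[9] J. Pauwels, S. Pironio and A. Tavakoli, "Information capacity of quantum communication under natural physical assumptions," *Quantum*, vol. 9, 2025.

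[10] R. Nair, B. J. Yen, S. Guha, J. H. Shapiro and S. Pirandola, "Symmetric M-ary phase discrimination using quantum-optical probe states," arXiv:1206.0673, 2012.

[11] Y. Polyanskiy, H. V. Poor and S. Verdú, "Minimum energy to send k bits through the Gaussian channel with and without feedback," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[12] M. Ban, K. Kurokawa, R. Momose and O. Hirota, "Optimum measurements for discrimination among symmetric quantum states and parameter estimation," *Int. J. Theor. Phys.*, vol. 36, 1997.

[13] L. Mandel and E. Wolf, *Optical Coherence and Quantum Optics*. Cambridge University Press, 1995.

[14] C. A. Fuchs and C. M. Caves, "Mathematical techniques for quantum communication theory," *Open Syst. Inf. Dyn.*, vol. 3, 1995.

[15] A. Chefles, R. Jozsa and A. Winter, "On the existence of physical transformations between sets of quantum states," *Int. J. Quantum Inf.*, vol. 2, 2004.

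[16] A. J. Daley, H. Pichler, J. Schachenmayer and P. Zoller, "Measuring entanglement growth in quench dynamics of bosons in an optical lattice," *Phys. Rev. Lett.*, vol. 109, 020505, 2012.

[17] N. Lupu-Gladstein, A. Hertz, K. Heshami and A. Z. Goldberg, "Entanglement, loss, and quantumness: When balanced beam splitters are best," preprint, 2024.
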